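\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title{Hadamard Coefficients, Ricci-Flat Harmonic Spaces,\\
and Volume Densities in Arbitrary Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
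\maketitle

\begin{abstract}
We ask which functions are volume densities of harmonic spaces when the metric
may be indefinite.  First, we prove that every Ricci-flat harmonic space is
simply harmonic: its density is that of flat space.  Second, when the Einstein
constant is nonzero, the density is proportional to
$\sinh^{n-1}(ar)\cosh^q(ar)$ times the square of a polynomial in
$\sinh^2(ar)$, whose zeros satisfy explicit equilibrium equations.  Third,
only finitely many densities occur in each dimension, up to homothety.  The
results are local, require only a smooth metric, and hold in every dimension
and signature.  They settle the density problem in the Ricci-flat case and
reduce it to a finite list otherwise.  We do not decide whether the polynomial
factor can be nonconstant.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a connected smooth pseudo-Riemannian manifold of dimension
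$n\ge2$.  For nearby points $x$ and $y=\exp_xv$, put $\Gamma(x,y)=g(v,v)$, and
let $\Theta(x,y)$ be the Jacobian of $\exp_x$ at $v$ with respect to the metric
volume elements.  The space is \emph{harmonic} if there is a smooth function
$F$ such that
\begin{equation}
 \Theta(x,y)=F\bigl(\Gamma(x,y)\bigr)
 \label{eq:harmonic}
\end{equation}
near the diagonal of $M\times M$.  Allowing $F$ to depend on $x$ gives the same
class \cite{RWW}.  The space is \emph{simply harmonic} if one can take
$F\equiv1$.  Since $\Theta=1-\frac16\Ric(v,v)+O(|v|^3)$, a harmonic space is
Einstein:
\begin{equation}
 \Ric=\kappa g,\qquad \kappa=-6F'(0).
 \label{eq:einstein}
\end{equation}
Replacing $g$ by $-g$ if necessary, we assume that $g$ is not negative
definite.  The \emph{density} of $M$ is the germ
\[
 \theta(r)=r^{n-1}F(r^2)\qquad(r\ge0).
\]
Flat space has density $r^{n-1}$.  The rank-one symmetric spaces and the
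Damek--Ricci spaces \cite{DR} have densities of the form
\begin{equation}
 \theta_{a,q}(r)=\Bigl(\frac{\sinh ar}{a}\Bigr)^{n-1}\cosh^q(ar),
 \label{eq:model}
\end{equation}
with $a$ real or purely imaginary.  The problem is to determine what else can
occur.

Equation~\eqref{eq:harmonic} arose in potential theory, as the condition for
Laplace's equation to have a radial solution about every point.  Indefinite
metrics were part of the subject from the beginning \cite{RWW}.  Lichnerowicz
and Walker showed that Lorentzian harmonic spaces have constant curvature
\cite{LW}.  In signature $(2,2)$, however, there are already simply harmonic
spaces that are not flat \cite{RWW}, so the density is a much coarser
invariant than the metric.

For complete Riemannian manifolds, Szab\'o determined the densities in the
compact simply connected case, as a step in his proof of the Lichnerowicz
conjecture for such manifolds \cite{Szabo}.  Ramachandran and Ranjan proved
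that the simply connected Ricci-flat ones are flat \cite{RR}.  These arguments
are global and use positivity.  The result closest to ours is Nikolayevsky's
theorem that the density is an exponential polynomial \cite{Nik}.  It leaves
open which frequencies and which polynomial coefficients can appear.  The
survey of Gilkey and Park \cite{GP} points to the indefinite case as the more
complicated one.

We prove three theorems.  None of them assumes completeness, analyticity, or
anything about the Jordan form of the curvature.

\subsection{Ricci-flat harmonic spaces}

By \eqref{eq:einstein}, a simply harmonic space is Ricci-flat.  Our first
result is the converse: the vanishing of $F'(0)$ forces $F$ to be constant.

\begin{mainthm}[Ricci-flat rigidity]
\label{thm:A}
A harmonic space of any dimension and signature is simply harmonic if and only
if it is Ricci-flat.
\end{mainthm}

Thus on a Ricci-flat harmonic space $\Delta\Gamma=2n$, and
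$|\Gamma|^{1-n/2}$ is harmonic off the light cone, as in flat space.  It also
follows that a product of Ricci-flat harmonic spaces is harmonic.

The proof begins by composing two Hadamard parametrices along a geodesic.  We
choose their time parameters so that the stationary point stays fixed while
the endpoints move.  This shows that every Hadamard coefficient is a quotient
of exponential polynomials (Proposition~\ref{prop:rational}).  The transport
equations therefore produce no logarithms at the complex zeros of $\theta$,
although the metric itself is never continued to the complex domain.  The first
transport equation yields the identity
\[
 \Bigl(\frac{\theta'}{\theta}\Bigr)^2
 +\sum_\nu m_\nu^2\Bigl(\frac{p_\nu'}{p_\nu}\Bigr)'=\text{constant},
\]
where the $p_\nu$ are the irreducible factors of $\theta$ in a ring of
exponential polynomials and the $m_\nu$ are their multiplicities.  Evaluating
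this identity at the vertices of the Newton polytope of $\theta$ shows that
the polytope is a point or a segment.

\subsection{Nonzero Einstein constant}

When the polytope is a segment, $\theta$ is periodic in a complex direction.
The higher transport equations then constrain its zeros.

\begin{mainthm}[Form of the density]
\label{thm:B}
Let $(M,g)$ be harmonic with $\kappa\ne0$.  There are a real or purely
imaginary number $a\ne0$, integers $q,J\ge0$, angles
$0<\tau_1<\dots<\tau_J<\pi/2$, and positive integers $\mu_1,\dots,\mu_J$ such
that
\begin{equation}
 \theta(r)=\Bigl(\frac{\sinh ar}{a}\Bigr)^{n-1}\cosh^q(ar)
 \prod_{j=1}^J\Bigl(1+\frac{\sinh^2ar}{\sin^2\tau_j}\Bigr)^{2\mu_j}
 \label{eq:main}
\end{equation}
and
\begin{equation}
 \kappa=-a^2\Bigl(n-1+3q+12\sum_{j=1}^J\frac{\mu_j}{\sin^2\tau_j}\Bigr).
 \label{eq:kappa}
\end{equation}
Give the points $0$, $\pi/2$, and $\pm\tau_j$ of $\R/\pi\Z$ the weights
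$m(\tau)=n-1$, $q$, and $2\mu_j$, respectively, and all other points weight
zero.  Then
\begin{equation}
 \sum_{\tau\ne\tau_j}m(\tau)\cot^{2k-1}(\tau_j-\tau)=0
 \qquad(1\le j\le J,\ 1\le k\le\mu_j).
 \label{eq:locus}
\end{equation}
\end{mainthm}

In particular, a density cannot have incommensurable frequencies, multiply an
exponential by a positive power of $r$, or contain both circular and
hyperbolic factors.

\subsection{Finiteness}

Theorem~\ref{thm:B} does not bound $q$, $J$, or the $\mu_j$.  However, the
exponential polynomials in its proof have a number of terms bounded by a
function of $n$, and this suffices.

\begin{mainthm}[Finitely many densities]
\label{thm:C}
For each $n$, only finitely many functions are densities of $n$-dimensional
harmonic spaces, of any signature, with $\kappa\in\{-1,0,1\}$.
\end{mainthm}

For $\kappa\ne0$ these results fall short of an exact list.  We know no
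harmonic space whose density needs $J>0$, and our method does not exclude one;
Section~\ref{subsec:limits} explains why.

\subsection{Organization}

Section~\ref{sec:prelim} collects the classical tools, and
Section~\ref{sec:composition} proves that the Hadamard coefficients are
meromorphic.  Theorems~\ref{thm:A}, \ref{thm:B}, and~\ref{thm:C} are proved in
Sections~\ref{sec:factors}, \ref{sec:zeros}, and~\ref{sec:finite}.  These
three sections concern functions of one variable.  The geometry enters them
only through \eqref{eq:einstein}, the transport equations, and
Proposition~\ref{prop:rational}.  Section~\ref{sec:scope} discusses related
identities and the remaining questions.

\section{Hadamard series and separable functions}
\label{sec:prelim}

This section fixes notation and recalls three standard tools: Hadamard's
transport equations, stationary phase, and Levi-Civita's functional equation.
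From now on $M$ is harmonic and $\Delta=\operatorname{div}\operatorname{grad}$.
We fix $o\in M$ and a convex neighborhood $\cU$ of $o$ on which
\eqref{eq:harmonic} holds.

In either variable, $g(\nabla\Gamma,\nabla\Gamma)=4\Gamma$ and
\[
 \Delta\Gamma=2n+g(\nabla\Gamma,\nabla\log\Theta)
 =2n+4\Gamma F'(\Gamma)/F(\Gamma).
\]
Hence $\cL=\Theta^{1/2}\Delta\Theta^{-1/2}$ maps smooth functions of $\Gamma$
to smooth functions of $\Gamma$.  The \emph{Hadamard coefficients} are
\[
 u_0=1,\qquad u_k(\rho)=\int_0^1t^{k-1}(\cL u_{k-1})(t^2\rho)\,dt.
\]
The formal series
\[
 E_T(x,y)=T^{-n/2}e^{i\Gamma/4T}\,\Theta^{-1/2}
 \sum_{k\ge0}(iT)^ku_k(\Gamma)
\]
is symmetric in $x$ and $y$, and it solves $\partial_TE=i\Delta E$ in each of
them.

This solution is unique in the following sense.  Fix $x$ and replace
$u_k(\Gamma)$ by arbitrary smooth functions $\tilde u_k(y)$ on a convex
neighborhood of $x$.  The equation then becomes
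$(X+k)\tilde u_k=\cL\tilde u_{k-1}$, where $X$ is the Euler field of normal
coordinates at $x$ and $\tilde u_{-1}=0$.  On smooth functions, the kernel of
$X+k$ consists of the constants if $k=0$ and is zero if $k>0$.  So every
solution of this form equals $\tilde u_0(x)E_T(x,\cdot)$.

For $r>0$ put
\begin{equation}
 v_k(r)=u_k(r^2),\qquad f=\frac{\theta'}{\theta},\qquad
 U=\frac{f'}2+\frac{f^2}4.
 \label{eq:fU}
\end{equation}
On functions of $r=\sqrt\Gamma$ we have $\Delta=\partial_r^2+f\partial_r$, and
therefore
\begin{equation}
 \cL=r^{-\frac{n-1}2}(\partial_r^2-U)\,r^{\frac{n-1}2}
 =\partial_r^2+\frac{n-1}r\partial_r+\frac{(n-1)(n-3)}{4r^2}-U.
 \label{eq:L}
\end{equation}
The transport equations read
\begin{equation}
 v_0=1,\qquad rv_k'+kv_k=\cL v_{k-1}\quad(k\ge1).
 \label{eq:transport}
\end{equation}

We use stationary phase in the following form \cite[Section~7.7]{Hor}.  Let
$b\in C_c^\infty(\R^n)$, and let the real function $\Psi$ have a single
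critical point $y_0$ on the support of $b$, with nondegenerate Hessian $H$.
As $\varepsilon\to0^+$,
\begin{equation}
 \int e^{i\Psi/\varepsilon}b\,dy\sim
 (2\pi\varepsilon)^{n/2}\,
 \frac{e^{i\pi\sgn H/4}}{|\det H|^{1/2}}\,e^{i\Psi(y_0)/\varepsilon}
 \sum_{l\ge0}\varepsilon^lL_lb.
 \label{eq:sp}
\end{equation}
Here $L_0b=b(y_0)$, and $(\det H)^{3l}L_lb$ is a polynomial, depending only on
$n$ and $l$, in the derivatives of $\Psi$ and $b$ at $y_0$.  The expansion may
be differentiated with respect to $\varepsilon$ and to smooth parameters.

\begin{definition}
An \emph{exponential polynomial} is a finite sum
$\sum_\lambda c_\lambda(r)e^{\lambda r}$ with $\lambda\in\C$ and
$c_\lambda\in\C[r]$.  Its \emph{frequencies} are the $\lambda$ with
$c_\lambda\ne0$.  A function of $(s,t)$ is \emph{separable of rank at most
$N$} if it is a sum of $N$ products $\alpha(s)\beta(t)$.
\end{definition}

\begin{lemma}[Levi-Civita]
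\label{lem:LC}
Let $\varphi$ be smooth on $(0,2\delta)$, and suppose that $\varphi(s+t)$ is
separable of rank at most $N$ on $(0,\delta)^2$.  Then $\varphi$ is an
exponential polynomial with at most $N$ frequencies.
\end{lemma}

\begin{proof}
The functions $t\mapsto\varphi(s+t)$ span a space of dimension at most $N$.
Taking difference quotients in $s$ shows that this space is stable under
$d/dt$.  If $P$ is the characteristic polynomial of $d/dt$ on it, then
$P(d/dr)\varphi=0$ on $(0,2\delta)$.
\end{proof}

\section{Composition through a fixed point}
\label{sec:composition}

We now turn the semigroup law for $E_T$ into a statement about functions of one
variable.  Since there need not be an actual propagator in our setting, we
first prove the law formally.

For $x,z\in\cU$ and $0<\alpha<1$, consider the function
\[
 y\longmapsto\frac{\Gamma(x,y)}{4\alpha}+\frac{\Gamma(y,z)}{4(1-\alpha)}.
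\]
Its critical points satisfy $(1-\alpha)\exp_y^{-1}x+\alpha\exp_y^{-1}z=0$.  By
convexity there is exactly one in $\cU$, the point with parameter $\alpha$ on
the geodesic from $x$ to $z$.  The critical value is $\Gamma(x,z)/4$.  As
$x,z\to o$, the Hessian multiplied by $2\alpha(1-\alpha)$ tends to $g_o$,
uniformly in $\alpha$.  Choose a convex neighborhood $\cV\Subset\cU$ of $o$ so
small that, for $x,z\in\cV$, this Hessian is nondegenerate with the signature
of $g$.  Let $\chi\in C_c^\infty(\cU)$ equal one near $\overline\cV$.

\begin{lemma}[Formal semigroup law]
\label{lem:semigroup}
Let $x,z\in\cV$, $T_1=\alpha T$, and $T_2=(1-\alpha)T$.  If the left side is
expanded term by term by \eqref{eq:sp} as $T\to0^+$, then
\begin{equation}
 \int\chi(y)E_{T_1}(x,y)E_{T_2}(y,z)\,d\mathrm{vol}(y)
 =(4\pi)^{n/2}e^{i\pi\sgn g/4}E_T(x,z).
 \label{eq:semigroup}
\end{equation}
\end{lemma}

\begin{proof}
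The left side is a formal series
\[
 I=T^{-n/2}e^{i\Gamma(x,z)/4T}\sum_{k\ge0}T^kc_k(x,z,\alpha)
\]
with smooth coefficients.  Each $c_k$ involves only finitely many terms of
$E$, so the following manipulations can be made on truncations of arbitrarily
high order.

Both factors solve the Schr\"odinger equation in $y$.  Green's formula
therefore gives $(\partial_{T_1}-\partial_{T_2})I=0$; the terms containing
$d\chi$ have no stationary point and do not contribute.  It follows that
$\partial_TI=\partial_{T_2}I=i\Delta_zI$.  By the uniqueness statement in
Section~\ref{sec:prelim}, $I=c_0(x,x,\alpha)E_T(x,z)$.  For $z=x$ the Hessian
is $g_x/(2\alpha(1-\alpha))$, and \eqref{eq:sp} gives
$c_0(x,x,\alpha)=(4\pi)^{n/2}e^{i\pi\sgn g/4}$.
\end{proof}

In the next proposition, the assertion about $\theta$ is Nikolayevsky's
theorem \cite{Nik}, here for all signatures.  What we need in addition is the
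assertion about the $v_k$.

\begin{proposition}[Meromorphic Hadamard coefficients]
\label{prop:rational}
On an interval $(0,2\delta)$, the functions $\theta$ and
$r^{4k}\theta^{3k}v_k$, $k\ge1$, are exponential polynomials.  The numbers of
frequencies of $\theta$ and of $r^4\theta^3v_1$ are bounded in terms of $n$
alone.
\end{proposition}

\begin{proof}
Let $\gamma$ be a geodesic with $\gamma(0)=o$, $g(\dot\gamma,\dot\gamma)=1$,
and $\gamma((-\delta,\delta))\subset\cV$.  Use normal coordinates at $o$
attached to an orthonormal basis whose first vector is $\dot\gamma(0)$.  For
$s,t\in(0,\delta)$, apply Lemma~\ref{lem:semigroup} with
\[
 x=\gamma(-s),\qquad z=\gamma(t),\qquad
 T_1=\varepsilon s,\qquad T_2=\varepsilon t.
\]
The phase is $\Psi/\varepsilon$, where
\[
 \Psi(y)=\frac{\Gamma(\gamma(-s),y)}{4s}+\frac{\Gamma(y,\gamma(t))}{4t}.
\]
Its critical point is $o$ for all $s$ and $t$.  Near $o$, the amplitude is
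$\varepsilon^{-n}(st)^{-n/2}\sum_j\varepsilon^jb_j$, with
\[
 b_j(y)=|\det g(y)|^{1/2}\sum_{j_1+j_2=j}(is)^{j_1}(it)^{j_2}\,
 \frac{u_{j_1}}{\sqrt F}\bigl(\Gamma(x,y)\bigr)\,
 \frac{u_{j_2}}{\sqrt F}\bigl(\Gamma(y,z)\bigr).
\]
Since the critical point does not move, every $y$-derivative of $\Psi$ or $b_j$
at that point is a separable function of $(s,t)$.  Its rank is bounded in terms
of $j$ and the order of the derivative.

Put $r=s+t$.  Comparing coefficients in \eqref{eq:semigroup} gives
\begin{equation}
 \frac{\sum_{j+l=k}L_lb_j}{(st)^{n/2}|\det H|^{1/2}}
 =\Bigl(\frac2r\Bigr)^{n/2}\frac{(ir)^kv_k(r)}{F(r^2)^{1/2}}
 \qquad(k\ge0).
 \label{eq:coefficients}
\end{equation}
Along $\gamma$, the Gauss lemma gives
$\nabla^2\Gamma(\dot\gamma,\cdot)=2g(\dot\gamma,\cdot)$ for both centers $x$
and $z$.  Thus $H$ is block diagonal, with the scalar block $r/(2st)$ and a
block $H^\perp$ of size $n-1$.  Since $b_0(o)=(F(s^2)F(t^2))^{-1/2}$, the case
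$k=0$ of \eqref{eq:coefficients} says that
\begin{equation}
 \theta(s+t)=\pm2^{n-1}\theta(s)\theta(t)\det H^\perp,
 \label{eq:theta-separable}
\end{equation}
with a constant sign.  The right side is separable.

Dividing \eqref{eq:coefficients} by its case $k=0$ gives
\[
 (ir)^kv_k(r)=b_0(o)^{-1}\sum_{j+l=k}L_lb_j.
\]
The right side becomes separable after multiplication by $(\det H)^{3k}$.  By
\eqref{eq:theta-separable}, $\det H$ is the product of $r\theta(r)$, a
nonvanishing function of $s$, and a nonvanishing function of $t$.  Hence
$r^{4k}\theta(r)^{3k}v_k(r)$ is separable.  All ranks are bounded in terms of
$n$ and $k$, and Lemma~\ref{lem:LC} completes the proof.
\end{proof}

We henceforth regard $\theta$ as an entire function and the $v_k$ as
meromorphic functions on $\C$.  The equations \eqref{eq:transport} remain valid
there.  The Taylor series of $\theta$ at $0$ is that of $r^{n-1}F(r^2)$, so
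\begin{equation}
 \theta(-r)=(-1)^{n-1}\theta(r).
 \label{eq:parity}
\end{equation}
In particular $F(\rho)$ agrees with an entire function for small $\rho\ge0$.
If $g$ is indefinite, the same argument applied to $-g$ treats small
$\rho\le0$.  The two entire functions have the same Taylor series, so $\theta$
determines $F$ on both sides of the light cone.

\section{Irreducible factors and the Newton polytope}
\label{sec:factors}

In this section we use only the first transport equation.  By
\eqref{eq:fU}--\eqref{eq:transport}, it can be written as
\begin{equation}
 f^2=G',\qquad G=-4rv_1-\frac{(n-1)(n-3)}r-2f.
 \label{eq:G}
\end{equation}
By Proposition~\ref{prop:rational}, $r^3\theta^3G$ is an exponential
polynomial, and the number of its frequencies is bounded in terms of $n$.

Let $\Lambda\subset\C$ be the group generated by the frequencies of $\theta$
and of $r^3\theta^3G$.  It is free of finite rank.  The ring $\cA$ of
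exponential polynomials with frequencies in $\Lambda$ is a Laurent polynomial
ring over $\C[r]$.  It is thus a unique factorization domain, and its units are
the functions $ce^{\lambda r}$ with $c\ne0$.  Factor
\[
 \theta=(\text{unit})\prod_\nu p_\nu^{m_\nu},\qquad m_\nu>0,
\]
into pairwise nonassociate irreducibles.

Call a multiplicative total order on the monomials $r^je^{\lambda r}$,
$(j,\lambda)\in\Z\times\Lambda$, \emph{admissible} if $r\succ1$.  Given such an
order, we write $O(1)$, respectively $o(1)$, for an element of the fraction
field of $\cA$ that is zero or has leading monomial $\preceq1$, respectively
$\prec1$.  An element of $\cA$ that is $O(1)$ for every admissible order is
constant, since each of its nonconstant monomials would exceed $1$ in some
admissible order.  If the leading monomial of $p\in\cA$ has frequency
$\lambda$, termwise differentiation gives
\begin{equation}
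 p'/p=\lambda+o(1),\qquad p''/p=\lambda^2+o(1),\qquad (p'/p)'=o(1).
 \label{eq:leading}
\end{equation}

\begin{lemma}[Factor identity]
\label{lem:factor}
There is $h\in\C$ such that
\begin{equation}
 f^2+\sum_\nu m_\nu^2\Bigl(\frac{p_\nu'}{p_\nu}\Bigr)'=h^2.
 \label{eq:factor}
\end{equation}
For every admissible order, the leading monomial of $\theta$ has frequency $h$
or $-h$.
\end{lemma}

\begin{proof}
An irreducible $p\in\cA$ does not divide $p'$.  Otherwise $p'/p$ would be
constant by \eqref{eq:leading}, and $p$ would be a unit.  Consequently
differentiation turns a pole of order $e\ge1$ along $p$ into a pole of order
exactly $e+1$.

Put $B=G+\sum_\nu m_\nu^2p_\nu'/p_\nu$, so that $B'$ is the left side of
\eqref{eq:factor}.  Since $f-\sum_\nu m_\nu p_\nu'/p_\nu$ is constant, the
double poles along the $p_\nu$ cancel, and $B'$ has at most simple poles.
Hence $B$ has no poles, that is, $B\in\cA$.  By \eqref{eq:leading},
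$B'=\lambda^2+o(1)$ for every admissible order, where $\lambda$ is the leading
frequency of $\theta$.  So $B'$ is a constant $h^2$, and $\lambda^2=h^2$.
\end{proof}

\begin{proposition}[Dichotomy]
\label{prop:dichotomy}
Either $\theta=r^{n-1}$, or there are $a\in\C\setminus\{0\}$, an integer
$d\ge1$, and constants $c_j$ with $c_0c_d\ne0$ such that
\begin{equation}
 \theta(r)=\sum_{j=0}^dc_je^{(2j-d)ar},\qquad \gcd\{j:c_j\ne0\}=1.
 \label{eq:periodic}
\end{equation}
In the second case $h=\pm da$.
\end{proposition}

\begin{proof}
Let $\Pi\subset\Lambda\otimes_\Z\R$ be the convex hull of the frequencies of
$\theta$.  Every vertex of $\Pi$ is the leading frequency for some admissible
order that compares frequencies first.  By Lemma~\ref{lem:factor}, each vertex
is $h$ or $-h$.

If $h=0$, then $\theta$ is a polynomial and we may take $p_\nu=r-r_\nu$.  The
coefficient of $r^{-2}$ in the expansion of \eqref{eq:factor} at infinity gives
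$(\sum m_\nu)^2=\sum m_\nu^2$.  As the $m_\nu$ are positive, $\theta$ has only
one root, and so $\theta=r^{n-1}$.

Let $h\ne0$.  By \eqref{eq:parity}, $\Pi$ is the segment from $-h$ to $h$, so
all frequencies of $\theta$ are rational multiples of $h$.  It remains to show
that their coefficients are constant.  Order $\Lambda$ so that $h>0$.  Let
$c(r)$ and $c_\nu(r)$ be the coefficients of the largest frequencies of
$\theta$ and $p_\nu$.  The order on $\Lambda$ defines a valuation with residue
field $\C(r)$, and in this field \eqref{eq:factor} becomes
\[
 \Bigl(h+\frac{c'}c\Bigr)^2
 +\sum_\nu m_\nu^2\Bigl(\frac{c_\nu'}{c_\nu}\Bigr)'=h^2.
\]
The coefficient of $r^{-1}$ at infinity gives $2h\deg c=0$.  Thus the
coefficient of $e^{hr}$ in $\theta$ is constant, and by \eqref{eq:parity} so is
that of $e^{-hr}$.

Now take an admissible order that compares powers of $r$ first.  The leading
monomial of $\theta$ contains the highest power of $r$ that occurs in $\theta$,
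and its frequency is $\pm h$.  That power is therefore zero.  Finally, let $2a$
generate the cyclic group spanned by the differences of the frequencies.  This
gives \eqref{eq:periodic}.
\end{proof}

\begin{lemma}[The zeros lie on a line]
\label{lem:line}
In the case \eqref{eq:periodic}, there are integers $q,J\ge0$, angles
$0<\tau_1<\dots<\tau_J<\pi/2$, and positive integers $k_1,\dots,k_J$ such that
\begin{equation}
 \theta=\theta_{a,q}\prod_{j=1}^J
 \Bigl(1+\frac{\sinh^2ar}{\sin^2\tau_j}\Bigr)^{k_j},
 \qquad
 \kappa=-a^2\Bigl(n-1+3q+6\sum_{j=1}^J\frac{k_j}{\sin^2\tau_j}\Bigr).
 \label{eq:line}
\end{equation}
In particular $\kappa\ne0$ and $a^2$ is real.
\end{lemma}

\begin{proof}
Factoring \eqref{eq:periodic} as a polynomial in $e^{2ar}$ gives
$\theta=C\prod_\zeta\sinh^{m_\zeta}(ar-\zeta)$.  Here $\zeta$ runs over
representatives of finitely many classes in $\C/\pi i\Z$, one of which is $0$.
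Hence
\begin{equation}
 f=a\sum_\zeta m_\zeta\coth(ar-\zeta).
 \label{eq:coth}
\end{equation}
By \eqref{eq:G}, $f^2$ has no residues.  The constant term of $f$ at each of
its poles therefore vanishes:
\begin{equation}
 \sum_{\zeta'\ne\zeta}m_{\zeta'}\coth(\zeta-\zeta')=0
 \qquad\text{for every }\zeta.
 \label{eq:equilibrium}
\end{equation}
Choose $\zeta$ with the largest real part.  The real part of $\coth w$ has the
sign of $\operatorname{Re}w$, so \eqref{eq:equilibrium} forces all the $\zeta'$
to have the same real part, which is then zero.

By \eqref{eq:parity}, the classes other than $0$ and $i\pi/2$ occur in pairs
$\pm i\tau_j$ of equal multiplicity.  The first formula in \eqref{eq:line}
follows from
\[
 \sinh(ar-i\tau)\sinh(ar+i\tau)=\sinh^2ar+\sin^2\tau
\]
and $\theta\sim r^{n-1}$ at $0$.  Expanding it to second order and using
\eqref{eq:einstein} gives the second formula.
\end{proof}

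\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\kappa=0$, then Lemma~\ref{lem:line} excludes \eqref{eq:periodic}.  So
$\theta=r^{n-1}$ by Proposition~\ref{prop:dichotomy}.  As noted at the end of
Section~\ref{sec:composition}, this gives $\Theta=1$ near the diagonal.  The
converse follows from \eqref{eq:einstein}.
\end{proof}

\section{Symmetry at the complex zeros}
\label{sec:zeros}

We next use all the transport equations.  We first convert the Hadamard series
into a formal eigenfunction of $\partial_r^2-U$, and then examine it at a zero
of $\theta$.

\begin{lemma}[A meromorphic formal eigenfunction]
\label{lem:wkb}
The equation $\psi''=(U+\xi^2)\psi$ has a formal solution
\[
 \psi(r,\xi)=e^{\xi r}\Bigl(1+\sum_{k\ge1}\psi_k(r)\xi^{-k}\Bigr)
\]
whose coefficients $\psi_k$ are meromorphic on $\C$.
\end{lemma}

\begin{proof}
For $k\in\Z$, the Bessel equation $Y''+\frac{n-1-2k}rY'=\xi^2Y$ has a unique
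formal solution of the form
\[
 Y_k=\xi^{-k}r^{k-\frac{n-1}2}e^{\xi r}
 \Bigl(1+\sum_{j\ge1}y_{kj}(\xi r)^{-j}\Bigr),\qquad y_{kj}\in\C.
\]
The series $Y_k'/r$ solves the equation with index $k-1$ and has the required
form, so $Y_k'=rY_{k-1}$.  By \eqref{eq:L},
\[
 (\cL-\xi^2)(v_kY_k)=(\cL v_k)Y_k+2(rv_k'+kv_k)Y_{k-1}.
\]
Multiply by $(-\frac12)^k$ and sum over $k\ge0$.  By \eqref{eq:transport} the
right side telescopes to zero.  Hence
$\psi=r^{\frac{n-1}2}\sum_k(-\frac12)^kv_kY_k$ is a solution.  Each of its
coefficients is a finite linear combination of functions $r^jv_k$ with
$j\in\Z$.
\end{proof}

\begin{proposition}[Local symmetry]
\label{prop:local}
Let $r_0$ be a zero of $\theta$ of multiplicity $m$, put $w=r-r_0$, and write
$f=m/w+\sum_{j\ge0}f_jw^j$.  If $m$ is odd, then $f_{2l}=0$ for all $l\ge0$.
If $m$ is even, then $f_{2l}=0$ for $0\le l<m/2$.
\end{proposition}

\begin{proof}
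Put $\psi_-(r,\xi)=\psi(r,-\xi)$ and
$R=\psi\psi_-=\sum_{k\ge0}R_k\xi^{-2k}$, so that $R_0=1$.  Differentiating the
equation for $\psi$ with respect to $\xi$ gives
\[
 2\xi R=\bigl((\partial_\xi\psi)'\,\psi_--(\partial_\xi\psi)\,\psi_-'\bigr)'.
\]
The series being differentiated on the right has meromorphic coefficients, so
no $R_k$ has a residue.  A product of two solutions satisfies
$R'''=4(U+\xi^2)R'+2U'R$.  This is the Gelfand--Dikii recursion \cite{GD}:
\begin{equation}
 4R_{k+1}'=R_k'''-4UR_k'-2U'R_k.
 \label{eq:GD}
\end{equation}

Suppose that some $f_{2l}$ is nonzero, and take $l$ minimal.  We must show that
$m$ is even and $m\le2l$.  By \eqref{eq:fU}, the even part of $U$ in $w$ is
$cw^{-2}$ plus higher powers, and its odd part is $bw^{2l-1}$ plus higher
powers, where
\[
 c=\frac m2\Bigl(\frac m2-1\Bigr),\qquad
 b=\Bigl(l+\frac m2\Bigr)f_{2l}\ne0.
\]
Induction on \eqref{eq:GD} shows that the even and odd parts of $R_k$ have the
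forms
\[
 \alpha_kw^{-2k}+\text{higher powers},\qquad
 \beta_kw^{2l+1-2k}+\text{higher powers},
\]
where $\alpha_k$ and $\beta_k$ may vanish.  The constants of integration belong
to the higher powers in the even part.

For every exponent $e$,
\begin{equation}
 (\partial_w^3-4cw^{-2}\partial_w+4cw^{-3})\,w^e
 =(e-1)\bigl(e(e-2)-4c\bigr)w^{e-3}.
 \label{eq:monomial}
\end{equation}
The coefficient of $w^{-2k-3}$ in \eqref{eq:GD} therefore gives
\begin{equation}
 \alpha_0=1,\qquad
 \alpha_{k+1}=\frac{2k+1}{2k+2}\bigl(k(k+1)-c\bigr)\alpha_k.
 \label{eq:alpha}
\end{equation}
Now take $k=l$ in \eqref{eq:GD} and compare the coefficients of $w^{-2}$.  The
term $\beta_lw$ contributes nothing, by \eqref{eq:monomial} with $e=1$.  What
remains is
\[
 -4\beta_{l+1}=(4l+2)\,b\,\alpha_l.
\]
But $\beta_{l+1}$ is the residue of $R_{l+1}$, so $\alpha_l=0$.  By
\eqref{eq:alpha}, $c=k(k+1)$ for some $0\le k<l$.  Since $m>0$, this means that
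$m=2k+2\le2l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $\kappa\ne0$, the density has the forms \eqref{eq:periodic} and
\eqref{eq:line}.  Suppose that some $k_j$ is odd, and put $r_0=i\tau_j/a$.  By
Proposition~\ref{prop:local}, $f$ is odd about $r_0$, so
$\theta(2r_0-r)=\pm\theta(r)$.  Together with \eqref{eq:parity}, this gives
$\theta(r+2r_0)=\pm\theta(r)$.  The gcd condition in \eqref{eq:periodic} then
forces $e^{4ar_0}=e^{4i\tau_j}=1$, which is impossible for $0<\tau_j<\pi/2$.
Thus $k_j=2\mu_j$ for all $j$, and \eqref{eq:line} becomes
\eqref{eq:main}--\eqref{eq:kappa}.

Substitute $ar=i(\tau_j+w)$ in \eqref{eq:coth} to obtain
\[
 f=-ia\sum_\tau m(\tau)\cot(\tau_j-\tau+w).
\]
The term $\tau=\tau_j$ is odd in $w$.  Proposition~\ref{prop:local} therefore
gives
\[
 \sum_{\tau\ne\tau_j}m(\tau)\cot^{(2l)}(\tau_j-\tau)=0\qquad(0\le l<\mu_j).
\]
The derivative $\cot^{(2l)}$ is an odd polynomial in $\cot$ of degree exactly
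$2l+1$.  Equations \eqref{eq:locus} follow by induction on $l$.
\end{proof}

\section{Finiteness in each dimension}
\label{sec:finite}

It remains to bound the degree $d$ in \eqref{eq:periodic}.  We know only that
the number of nonzero $c_j$ is bounded.  To pass from this to a bound on $d$,
we repeat the vertex argument in a lattice that retains only the short additive
relations among the frequencies.

\begin{lemma}[Degree bound]
\label{lem:degree}
The integer $d$ in \eqref{eq:periodic} is bounded in terms of $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:G} and \eqref{eq:factor}, $G-h^2r$ differs from
$-\sum m_\nu^2p_\nu'/p_\nu$ by a constant.  The $p_\nu$ divide $\theta$, so
they have constant coefficients.  Hence $K=\theta^3(G-h^2r)$ is an exponential
polynomial with constant coefficients.  It is the coefficient of $r^3$ in
$r^3\theta^3G$.  Thus the sets $S$ and $S_K$ of frequencies of $\theta$ and $K$
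have sizes bounded in terms of $n$.  Equation \eqref{eq:G} becomes
\begin{equation}
 \theta^2\theta'^2-h^2\theta^4=\theta K'-3\theta'K.
 \label{eq:sparse}
\end{equation}

Form the free abelian group on the disjoint union of $S$ and $S_K$.  In it,
consider all sums of four generators from $S$, and all sums of one generator
from $S$ and one from $S_K$.  Identify two such sums whenever their numerical
values agree, and then divide by the torsion subgroup.  The result is a lattice
$\widetilde\Lambda$ with an evaluation homomorphism
$\operatorname{ev}\colon\widetilde\Lambda\to\C$.  For given $n$, there are only
finitely many possibilities for $\widetilde\Lambda$ together with its marked
generators.

Lift $\theta$ and $K$ term by term to elements $\tilde\theta$ and $\tilde K$ of
the group ring $\C[\widetilde\Lambda]$.  Write $X^u$ for its monomials, and
define a derivation by $DX^u=\operatorname{ev}(u)X^u$.  By construction, two
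terms in the lift of \eqref{eq:sparse} have the same exponent exactly when they
did before lifting.  The lifted identity therefore holds, that is,
\begin{equation}
 (D\tilde\theta/\tilde\theta)^2-h^2=D(\tilde K/\tilde\theta^3).
 \label{eq:lifted}
\end{equation}

Let $u$ be a vertex of the Newton polytope of $\tilde\theta$.  Factor out the
term with exponent $u$ and expand $1/\tilde\theta$ as a geometric series.  This
is legitimate because the other exponents, after subtracting $u$, lie in an
open half-space.  The coefficient of $X^0$ is then
$\operatorname{ev}(u)^2-h^2$ on the left of \eqref{eq:lifted}, and it is zero
on the right.  So $\operatorname{ev}(u)=\pm h$.  Since $\operatorname{ev}$ is
injective on the generators coming from $S$, the polytope has at most two
vertices, and these generators lie on a line in $\widetilde\Lambda\otimes\R$.

The ratios of the differences of the frequencies of $\theta$ can now be read
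off from the marked lattice $\widetilde\Lambda$.  They belong to a finite set
that depends only on $n$.  They include all the numbers $j/d$ with $c_j\ne0$,
and by \eqref{eq:periodic} the least common denominator of these numbers is
$d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The case $\kappa=0$ is Theorem~\ref{thm:A}.  Let $\kappa=\pm1$.  List the
points of positive weight in Theorem~\ref{thm:B} as
$0=x_0<x_1<\dots<x_e<\pi$, with weights $m_0,\dots,m_e$.  The weights sum to
$d$, so Lemma~\ref{lem:degree} leaves finitely many sequences
$(m_0,\dots,m_e)$.

For a fixed sequence we use Stieltjes's argument \cite[Section~6.7]{Szego}.  By
\eqref{eq:equilibrium}, $(x_1,\dots,x_e)$ is a critical point of
\[
 \sum_{0\le j<k\le e}m_jm_k\log\sin(x_k-x_j)
\]
on the convex set $0<x_1<\dots<x_e<\pi$.  This function is strictly concave, so
it has at most one critical point.  Finally, \eqref{eq:kappa} determines $a^2$,
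and \eqref{eq:main} depends on $a$ only through $a^2$.
\end{proof}

\section{Further comparisons, limitations, and open problems}
\label{sec:scope}

We close by relating the equations above to their antecedents and by stating
what is left undecided.

\subsection{Focal identities and locus configurations}

Equation~\eqref{eq:equilibrium} has the form of Cartan's identity for the
principal curvatures of an isoparametric hypersurface \cite{Cartan}.  Symmetry
of a density about its zeros is familiar from the work of M\"unzner \cite{Mun}
and Szab\'o \cite{Szabo}, where it comes from a real focal submanifold of a
Riemannian manifold.  In Proposition~\ref{prop:local} the zero need not
correspond to any point of $M$, and no focal submanifold is used.

For even $m$, the conclusion of Proposition~\ref{prop:local} is the trivial
monodromy condition of Duistermaat and Gr\"unbaum \cite{DG} for the operator
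$\partial_r^2-U$.  Equations of the type \eqref{eq:locus} occur in the theory
of Baker--Akhiezer functions and Huygens' principle \cite{CFV}, and their
planar solutions are studied by Feigin and Johnston \cite{FJ}.  What is new
here is that every harmonic space satisfies them.

Section~\ref{sec:factors} reads a differential identity for an exponential sum
along its irreducible factors and on its Newton polytope.  This technique is
applied to a Monge--Amp\`ere identity in \cite{DS,Huang}.

The survey \cite{GP} mentions products of the form
$\sinh^{p-1}r\,\sin^qr\,\cosh^kr$ in connection with indefinite metrics.  By
Theorems~\ref{thm:A} and~\ref{thm:B}, a product containing both circular and
hyperbolic factors is not the density of a space satisfying
\eqref{eq:harmonic}.

\subsection{Limitations and open problems}
\label{subsec:limits}

The equations \eqref{eq:locus} do have solutions with $J>0$.  Let $\varphi$ be
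a nonconstant polynomial in $\sinh^2ar$ with $\varphi(0)=1$ that satisfies
$(\theta_{a,q}\varphi')'=c\,\theta_{a,q}\varphi$ for a constant $c$; these are
Jacobi polynomials.  The function $\theta_{a,q}\varphi^2$ has the form
\eqref{eq:main} with all $\mu_j=1$, and the differential equation at the zeros
of $\varphi$ is exactly \eqref{eq:locus}.  Its potential $U$ differs from that
of $\theta_{a,q}$ only by the constant $c$.  The absence of logarithms
therefore cannot distinguish the two functions.

Three questions remain.
\begin{enumerate}
 \item Is the density of every harmonic space with $\kappa\ne0$ of the form
 \eqref{eq:model}?  The functions $\theta_{a,q}\varphi^2$ are the first
 candidates to realize or exclude.
 \item Which pairs $(n,q)$ occur in each indefinite signature?
 \item What is the optimal bound in Lemma~\ref{lem:degree}?  All the models
 \eqref{eq:model} listed in the introduction have $d\le2(n-1)$.
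\end{enumerate}

\begin{thebibliography}{RWW61}

\bibitem[Car38]{Cartan}
\'E.~Cartan, Familles de surfaces isoparam\'etriques dans les espaces \`a
courbure constante, \emph{Ann. Mat. Pura Appl.} 17 (1938), 177--191.

\bibitem[CFV99]{CFV}
O.~A. Chalykh, M.~V. Feigin, and A.~P. Veselov, Multidimensional
Baker--Akhiezer functions and Huygens' principle, \emph{Comm. Math. Phys.} 206
(1999), 533--566.

\bibitem[DG86]{DG}
J.~J. Duistermaat and F.~A. Gr\"unbaum, Differential equations in the spectral
parameter, \emph{Comm. Math. Phys.} 103 (1986), 177--240.

\bibitem[DR92]{DR}
E.~Damek and F.~Ricci, A class of nonsymmetric harmonic Riemannian spaces,
\emph{Bull. Amer. Math. Soc.} 27 (1992), 139--142.

\bibitem[DS26]{DS}
A.~J. Di Scala and M.~Sombra, K\"ahler--Einstein toric submanifolds of the
projective space, \emph{J. Geom. Anal.} 36 (2026), article 405.

\bibitem[FJ14]{FJ}
M.~Feigin and D.~Johnston, A class of Baker--Akhiezer arrangements,
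\emph{Comm. Math. Phys.} 328 (2014), 1117--1157.

\bibitem[GD75]{GD}
I.~M. Gelfand and L.~A. Dikii, Asymptotic behaviour of the resolvent of
Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations,
\emph{Russian Math. Surveys} 30 (1975), no.~5, 77--113.

\bibitem[GP20]{GP}
P.~Gilkey and J.~H. Park, Harmonic spaces, arXiv:2001.06715.

\bibitem[H\"or90]{Hor}
L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I},
2nd ed., Springer, 1990.

\bibitem[Hua26]{Huang}
S.~Huang, Generalized Einstein Laurent polynomials, toric K\"ahler--Einstein
rigidity, and finite exponential families, arXiv:2609.18067.

\bibitem[LW45]{LW}
A.~Lichnerowicz and A.~G. Walker, Sur les espaces riemanniens harmoniques de
type hyperbolique normal, \emph{C. R. Acad. Sci. Paris} 221 (1945), 394--396.

\bibitem[M\"un80]{Mun}
H.~F. M\"unzner, Isoparametrische Hyperfl\"achen in Sph\"aren,
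\emph{Math. Ann.} 251 (1980), 57--71.

\bibitem[Nik05]{Nik}
Y.~Nikolayevsky, Two theorems on harmonic manifolds, \emph{Comment. Math.
Helv.} 80 (2005), 29--50.

\bibitem[RR96]{RR}
K.~Ramachandran and A.~Ranjan, Harmonic manifolds with some specific volume
densities, arXiv:dg-ga/9603013.

\bibitem[RWW61]{RWW}
H.~S. Ruse, A.~G. Walker, and T.~J. Willmore, \emph{Harmonic Spaces}, Edizioni
Cremonese, Rome, 1961.

\bibitem[Sza90]{Szabo}
Z.~I. Szab\'o, The Lichnerowicz conjecture on harmonic manifolds,
\emph{J. Differential Geom.} 31 (1990), 1--28.

\bibitem[Sze75]{Szego}
G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical
Society, 1975.

\end{thebibliography}

\end{document}
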